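\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{subsection}

\newcommand{\bT}{\mathbb T}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fp}{\mathfrak p}
\newcommand{\rR}{\mathrm R}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\spe}{\operatorname{sp}}

\begin{document}

\title[Base change and blow-ups for relative singular supports]{Base change and blow-ups for relative singular supports of \'etale sheaves}
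\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F20; Secondary 14C25, 12J20}
\keywords{Relative singular support, characteristic cycle, base change, valuation ring}

\begin{abstract}
Hu and Yang constructed the relative singular support of an \'etale sheaf on a smooth family, and determined its fibers, over a dense open subset of the base. We treat the whole of a Noetherian base, for a locally acyclic sheaf on a family of relative dimension $n$. The relative singular support commutes with arbitrary base change exactly where its fibers have dimension at most $n$. Over a normal base, it commutes with dominant base change exactly where they have dimension at most $n+1$. Our main result is that the second condition holds everywhere after a blow-up of the base. The first holds in characteristic zero, but in general no modification achieves it. For perverse sheaves, we deduce exactly where the characteristic cycles of the fibers jump.
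\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{}
A constructible complex $\cG$ on a smooth variety $Y$ of dimension $n$ has a singular support $SS(\cG)$, which is a closed conical subset of $\bT^*Y$ of pure dimension $n$, and a characteristic cycle $CC(\cG)$ supported on it. For \'etale sheaves these were constructed by Beilinson \cite{Bei} and Saito \cite{Sai}.

Over $\mathbb C$, the characteristic cycle of a nearby cycles complex is the limit of the characteristic cycles of the nearby fibers \cite{Gin}. So $CC$ varies continuously in a one-parameter family without vanishing cycles. In any characteristic, Deligne and Laumon \cite{Lau} showed that local acyclicity is equivalent to the continuity of $CC$ for a locally constant sheaf extended by zero across a finite flat divisor of a relative curve.

\subsection{}\label{setting}
Let $\Lambda$ be a finite field of characteristic $\ell$, $S$ a Noetherian $\mathbb Z[1/\ell]$-scheme, $f:X\to S$ a smooth morphism of finite type and pure relative dimension $n$, and $\cF$ an object of $D^b_c(X,\Lambda)$. A subscript denotes a base change. Hu and Yang defined the relative singular support $SS(\cF,X/S)\subseteq\bT^*(X/S)$ (see \ref{defss}) and proved the following.

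\begin{theorem}[{\cite[Theorems 1.6--1.8]{HY}}]\label{hy}
Assume that $S$ is excellent. Over some dense open subset of $S$, the set $SS(\cF,X/S)$ exists and its fibers are the $SS(\cF_s)$. After some dominant quasi-finite base change, the cycles $CC(\cF_{\bar s})$ are the fibers of a single cycle with flat components.
\end{theorem}

\subsection{}
We determine which points have to be removed in this theorem, and what can be said without removing them.

If $SS(\cF,X/S)$ exists, then $f$ is locally acyclic with respect to $\cF$. For projective $f$ the converse follows from the argument of Hu and Yang, as noted in \cite[Remark 2.8]{Tak}, and the results of Hansen and Scholze \cite{HS} allow one to drop projectivity (Proposition \ref{exist}). So, {\it in the rest of the introduction, we assume that $f$ is locally acyclic with respect to $\cF$}. We put
\[
C=SS(\cF,X/S),\qquad SS(\cF_T)=SS(\cF_T,X_T/T)\quad\text{for an $S$-scheme $T$}.
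\]
For an integer $d$, let $C^{>d}$ be the union of the irreducible components of dimension $>d$ of the fibers $C_s$. It is closed in $C$ by Chevalley's semi-continuity theorem.

\begin{theorem}[Proposition \ref{fiber}, \ref{proofdom} and \ref{proofflat}]\label{thmA}
Let $T$ be a Noetherian $S$-scheme.
\begin{itemize}
\item[(i)] We have $C_T=SS(\cF_T)\cup (C^{>n})_T$.
\item[(ii)] If $S$ is integral and geometrically unibranch, and $T$ is integral and dominates $S$, then $C_T=SS(\cF_T)\cup(C^{>n+1})_T$.
\item[(iii)] If $T$ is flat over $S$, then $C_T=SS(\cF_T)$.
\end{itemize}
\end{theorem}

The fibers of $C$ can have dimension as large as $2n$. Our main result is that a blow-up of the base reduces the excess to at most one.

\begin{theorem}[\ref{proofdim} and \ref{proofblow}]\label{thmB}
\
\begin{itemize}
\item[(i)] We have $\dim C_s\leq n$ if $s$ is a generic point of $S$ or has residue characteristic $0$. We have $\dim C_s\leq n+1$ if $\cO_{S,s}$ is a discrete valuation ring.
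\item[(ii)] Assume that $S$ is integral. Let $U\subseteq S$ be any dense open subset over which $C^{>n+1}$ is empty. There is a blow-up $S'\to S$, with center disjoint from $U$, such that every fiber of $SS(\cF_{S'})\to S'$ has dimension at most $n+1$.
\end{itemize}
\end{theorem}

Thus, if $S$ is integral and excellent, {\it the relative singular support commutes with every dominant base change from an integral scheme after one normalized blow-up}. If $S$ is normal, the center can be taken of codimension $\geq2$, and it can always be taken to contain no point of characteristic $0$.

Neither exceptional set in Theorem \ref{thmA} can be replaced by a smaller closed subset. For (i), take for $T$ the points of $S$ and use $\dim SS(\cF_s)\leq n$. For (ii), take $T=S'$.

The set $C^{>n}$ also controls characteristic cycles.

\begin{theorem}[\ref{proofcc}]\label{thmC}
Assume that $S$ is integral and excellent. There exist a normal integral scheme $S'$, a proper, surjective and generically finite morphism $S'\to S$, and a cycle $B=\sum m_\alpha[B_\alpha]$ on $\bT^*(X_{S'}/S')$, with $m_\alpha\in\mathbb Z$ and $B_\alpha$ flat over $S'$, having the following properties. Put $C'=SS(\cF_{S'})$, and let $\bar t$ be any algebraic geometric point of $S'$.
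\begin{itemize}
\item[(i)] The cycle $B_{\bar t}-CC(\cF_{\bar t})$ is supported on $(C'^{>n})_{\bar t}$.
\item[(ii)] If $\cF$ is perverse on the geometric generic fiber, then the support of this cycle and $(C'^{>n})_{\bar t}$ have the same image in $X_{\bar t}$.
\end{itemize}
In case {\rm (ii)}, for $s\in S$, we have $B_{\bar t}=CC(\cF_{\bar t})$ for all $\bar t$ above $s$ if and only if $\dim C_s\leq n$.
\end{theorem}

Any constructible complex is locally acyclic over a dense open subset of $S$ \cite[2.13]{Del}, and the image of $C^{>n}$ in $S$ is constructible and contains no generic point. Hence these theorems contain Theorem \ref{hy}.

\subsection{}
One would like to replace $n+1$ by $n$ in Theorem \ref{thmB}(ii). This is impossible, in equal and in mixed characteristic, even after an arbitrary proper surjective base change. A finite base change cannot replace the blow-up. Moreover, local acyclicity does not imply the continuity of $CC$, even for a rank one sheaf extended by zero across a relative divisor on a relative surface. So the higher-dimensional form of the Deligne--Laumon equivalence expected in \cite[1.11]{HY} is false. The examples are in \S\ref{secex}. We do not compute the multiplicities of the jump in Theorem \ref{thmC}, and our blow-up is not canonical.

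\subsection{}
The main step is a Bertini theorem over a valuation ring of arbitrary rank: the restriction of a locally acyclic complex to the generic hyperplane has vanishing cycles at only finitely many points (Proposition \ref{bertini}). These vanishing cycles carry an action of a pro-$p$ group without nonzero invariants. We cut by a second generic hyperplane and use the fact that the intersection depends only on the pencil spanned by the two. Together with the absence of defect for Gauss valuations, this forces the action to be trivial along the second hyperplane. Theorem \ref{thmB} then follows by compactness of the space of valuations.

\subsection{}
The closest earlier result on dimensions is due to Ooe and Takeuchi \cite{OT}, following work of Saito \cite{Sai2}. They bound the dimension of the absolute singular support, in the Frobenius--Witt cotangent bundle, of a sheaf on a regular scheme over a complete discrete valuation ring of mixed characteristic. They also reduce to the generic hyperplane of the closed fiber, and there they use characteristic forms. The last assertion of Theorem \ref{thmB}(i) is a relative counterpart of their bound. Theorem \ref{thmB}(ii) requires valuations that are not discrete, and our argument uses no ramification filtration. A sufficient condition for the continuity of $CC$ over a smooth base, in terms of the absolute singular support, is due to Saito \cite[Proposition 6.10]{HY}.

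Several of our tools are borrowed. The Radon transform argument and the dimension count in \S\ref{secexist} are adapted from Beilinson \cite{Bei}; they were combined with \cite{HS} by Barrett \cite{Bar} to treat $\ell$-adic coefficients. Taking invariants under the pro-$p$ group of a Gauss valuation is a device of Deligne \cite{Del}, also used in \cite{HS}. The passage from valuation rings to blow-ups is modeled on flattening \cite{RG} and on Orgogozo's theorem on nearby cycles \cite{Org}.

\subsection{}
Section \ref{secnot} fixes notation. In \S\ref{secexist} we express $C$ through the universal hyperplane section, and in \S\ref{secfiber} we compare its fibers with the $SS(\cF_s)$. Section \ref{secval} treats valuation rings. The proofs of Theorems \ref{thmA} and \ref{thmB} are completed in \S\ref{secblow}, and Theorem \ref{thmC} is proved in \S\ref{seccc}.

\section{Notation and conventions}\label{secnot}

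\subsection{}
All schemes are over $\mathbb Z[1/\ell]$. Base schemes are quasi-compact and quasi-separated, and are not assumed Noetherian unless we say so. We write $Y_{(y)}$ for the strict localization of $Y$ at a geometric point $y$, and we often denote a point and a geometric point above it by the same letter. A valuation ring is {\it absolutely integrally closed} (a.i.c.) if its fraction field is algebraically closed.

\subsection{}\label{ula}
Let $q:H\to Y$ be of finite presentation and $\cG\in D^b_c(H,\Lambda)$. We say that $\cG$ is {\it ULA over $Y$} if $q$ is universally locally acyclic with respect to $\cG$. We use the following facts.
\begin{itemize}
\item[(a)] If $Y$ is Noetherian, local acyclicity implies universal local acyclicity (Gabber, \cite[Corollary 6.6]{LZ}).
\item[(b)] Being ULA is preserved by base change, by proper direct image, and by composition of $q$ with a smooth morphism $Y\to Y_1$. It is local for the smooth topology of $H$ \cite{Del,HS}.
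\item[(c)] It can be tested after base change to a.i.c.\ valuation rings of rank $\leq1$, and it descends along $v$-covers of $Y$. If it holds over a cofiltered limit of $Y$-schemes with affine transition maps, it holds over one of them \cite[Theorem 1.6, Proposition 1.8]{HS}.
\item[(d)] Let $Y=\Spec V$ with $V$ an a.i.c.\ valuation ring, let $H$ be separated, and let $j$ be the inclusion of the generic fiber. Then $j^*$ is an equivalence from ULA complexes to constructible complexes on the generic fiber. Its inverse is $\rR j_*$, which commutes with flat extensions of a.i.c.\ valuation rings. If a ULA complex is perverse on the generic fiber, it is perverse on every fiber \cite[Theorems 1.7, 1.9]{HS}.
\end{itemize}
We denote by $E(q,\cG)$ the complement of the largest open subset of $H$ on which $\cG$ is ULA over $Y$.

\begin{lemma}\label{locus}
Let $Y'\to Y$ be a morphism. Put $E=E(q,\cG)$ and $E'=E(q_{Y'},\cG_{Y'})$.
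\begin{itemize}
\item[(i)] We have $E'\subseteq E_{Y'}$, with equality if $Y'$ is smooth over $Y$, or is a localization or a strict localization of $Y$.
\item[(ii)] If $Y'\to Y$ is surjective, and proper or integral, then $E$ is the image of $E'$.
\item[(iii)] If $Y'=\varprojlim Y_i$ is a cofiltered limit with affine transition maps, then $E'$ is the intersection of the inverse images of the $E(q_{Y_i},\cG_{Y_i})$.
\item[(iv)] Suppose that $\cO_{Y,y}$ is a valuation ring and that $Y'=\Spec W$, where $W$ is an extension of $\cO_{Y,y}$ to an algebraic closure of its fraction field. Then $E'$ and $E_{Y'}$ have the same closed fiber.
\end{itemize}
\end{lemma}
\begin{proof}
Part (iii) follows from \ref{ula}(c), applied to quasi-compact open subsets. Part (i) follows from \ref{ula}(b) and (iii). In (ii), the image of $E'$ is closed, and $\cG$ is ULA on its complement by $v$-descent. In (iv), the ring $W$ is integral over a strict henselization of $\cO_{Y,y}$, with radicial residue extension, so (i) and (ii) apply.
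\end{proof}

\subsection{}\label{defss}
Let $X\to S$ be smooth, of finite presentation and of pure relative dimension $n$, and let $\cF\in D^b_c(X,\Lambda)$. A {\it test pair} is a diagram $(g,h):Y\leftarrow U\to X$ of smooth $S$-schemes. Let $C\subseteq\bT^*(X/S)$ be closed and conical. The pair is {\it $C$-transversal} if, at each geometric point $u$ of $U$,
\[
\xi\in C_{h(u)},\quad \nu\in\bT^*_{g(u)}(Y/S),\quad dh(\xi)=dg(\nu)\quad\Longrightarrow\quad \xi=0,\ \nu=0 .
\]
The complex $\cF$ is {\it micro-supported} on $C$ if $h^*\cF$ is ULA over $Y$ for all such pairs. The smallest such $C$, when there is one, is $SS(\cF,X/S)$. For Noetherian $S$ this is the definition of \cite[\S4]{HY}, by \ref{ula}(a). Over a field it is Beilinson's singular support, which has pure dimension $n$ and commutes with field extensions \cite[Theorems 1.3, 1.4]{Bei}.

\section{Relative singular supports and hyperplane sections}\label{secexist}

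\subsection{}\label{univ}
In the situation of \ref{defss}, suppose that $S$ and $X$ are affine, and fix a closed immersion $t=(t_1,\dots,t_m):X\to\bA^m_S$ with $m\geq1$. Let $L=\bA^{m+1}_S$ be the space of affine functions $\varphi=\varphi_0+\sum\varphi_it_i$, and $L_0$ its quotient by the constants. Put
\[
H=\{(x,\varphi)\in X\times_SL\mid\varphi(x)=0\}\cong X\times_SL_0 .
\]
Let $q:H\to L$ be the projection, and define
\[
\pi:H\to\bT^*(X/S),\qquad (x,\varphi)\mapsto d\varphi(x).
\]
This is a surjection of vector bundles on $X$. We still write $\cF$ for the pull-back of $\cF$ to an $X$-scheme, and we put $E=E(q,\cF)\subseteq H$.

\begin{proposition}[{cf.\ \cite[Theorem 3.2]{Bei}, \cite[Theorem 5.3]{HY}}]\label{exist}
The set $SS(\cF,X/S)$ exists if and only if $\cF$ is ULA over $S$. In that case it is local on $X$ and, in the situation of \ref{univ},
\begin{equation}\label{Epi}
E=\pi^{-1}(SS(\cF,X/S)).
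\end{equation}
\end{proposition}
\begin{proof}
The pair $S\leftarrow X\xrightarrow{\mathrm{id}}X$ is transversal to every cone, so the condition is necessary. Suppose that it holds. It suffices to show, in the situation of \ref{univ}, that $E=\pi^{-1}(C)$ for a closed cone $C$ which restricts to the relative singular support on every open subset of $X$. These cones then glue.

Put $\cG=t_*\cF$ and identify $H$ with the restriction of $\bT^*(\bA^m_S/S)$ to $X$. Then $E$ is also the set attached by \ref{univ} to $(\bA^m_S,\cG)$. It is conical because $q$ is $\mathbb G_m$-equivariant. It contains the zero covector at every point of the support of $\cG$. Indeed, the base change of $q$ to the line of constant functions is the zero map $X\to\bA^1_S$, which is locally acyclic only on open subsets where $\cF$ vanishes.

{\it Step 1: $\cG$ is micro-supported on $E$.} Let $(g,h):Y\leftarrow U\to\bA^m_S$ be $E$-transversal. Then $g$ is smooth along the support of $h^*\cG$, so we may assume that $g$ is smooth. By \ref{ula}(c) and Lemma \ref{locus}(i), we may assume that $S$ is the spectrum of an a.i.c.\ valuation ring. By \ref{ula}(d), $\cG$ extends to a ULA complex on $\bP=\bP^m_S$, which we again call $\cG$.

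Let $I\subseteq\bP\times\bP^\vee$ be the incidence scheme. Put $I_U=U\times_{\bP}I$ and
\[
M=I_U\times_{\bP^\vee}I=\{(u,\varpi,x)\in U\times\bP^\vee\times\bP\mid h(u)\in\varpi,\ x\in\varpi\}.
\]
Let $\cG_M$ be the pull-back of $\cG$ by the last coordinate, and $\alpha:M\to I_U$ the projection. We claim that $\rR\alpha_*\cG_M$ is ULA over $Y$. Let $(u,\varpi)$ be a geometric point of $I_U$, and $\xi\neq0$ a conormal vector of $\varpi$ at $h(u)$. The conormal line of $I_U$ in $U\times\bP^\vee$ is spanned by $(dh(\xi),\xi')$ for some $\xi'\neq0$.

If $dh(\xi)\notin\operatorname{im}(dg)$, then $I_U\to Y\times\bP^\vee$ is smooth at $(u,\varpi)$. The claim holds near this point, because $\rR\alpha_*\cG_M$ is the pull-back of the Radon transform of $\cG$, a complex on $\bP^\vee$ which is ULA over $S$.

If $dh(\xi)\in\operatorname{im}(dg)$, then $\xi\notin E$ by transversality. Away from $0\in L$, the morphism $q$ for $\bA^m_S$ is a smooth base change of an open part of $I\to\bP^\vee$. So $\cG$ is ULA over $\bP^\vee$ near $(h(u),\varpi)\in I$, and $\cG_M$ is ULA over $I_U$ near $(u,\varpi,h(u))$. At a point $(u,\varpi,x)$ with $x\neq h(u)$, the map $M\to U\times\bP$ is smooth, so $\cG_M$ is ULA over $U$ there. The maps $I_U\to U\to Y$ are smooth. Hence $\cG_M$ is ULA over $Y$ along the whole fiber of the proper map $\alpha$. This proves the claim.

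It follows that the direct image of $\cG_M$ on $U$ is ULA over $Y$. The fibers of $\beta:M\to U\times\bP$ are linear subspaces of $\bP^\vee$, of dimension $m-1$ over the graph $\Delta$ of $h$ and $m-2$ elsewhere. The powers of the hyperplane class give a distinguished triangle
\[
\bigoplus_{i=0}^{m-2}\Lambda(-i)[-2i]\to\rR\beta_*\Lambda\to\Lambda_\Delta(1-m)[2-2m]\to .
\]
Tensor it with $\cG$ and take the direct image on $U$. The first term becomes constant, the second is ULA over $Y$, and the third is a shifted twist of $h^*\cG$. So $h^*\cG$ is ULA over $Y$.

{\it Step 2: $E=\pi^{-1}(C)$ for a closed cone $C$.} Let $e=(e_1,\dots,e_c)$ generate the ideal of $X$, so that the $de_j$ span $\ker\pi$. Consider the test pair formed by the first projection of $\bA^m\times\bA^m\times\bA^c$ and the map
\[
(x,a,b)\mapsto(a,b,a\cdot x+b\cdot e(x)).
\]
It is $E$-transversal where $a+b\cdot de(x)\notin E_x$. On $X\times\bA^m\times\bA^c$ this map is isomorphic to $q\times\bA^c$, so its non-acyclicity locus is $E\times\bA^c$. By Step 1, $a\in E_x$ implies $a+b\cdot de(x)\in E_x$. Thus $E$ is stable under $\ker\pi$.

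{\it Step 3: $\cF$ is micro-supported on $C$.} Locally, $X$ has an \'etale neighborhood $N$ in $\bA^m_S$ with a smooth retraction $N\to X$. Along $X$ this identifies $E$ with the direct sum of $C$ and the conormal bundle. So, if $Y\leftarrow U\to X$ is $C$-transversal, then $Y\leftarrow U\times_XN\to\bA^m_S$ is $E$-transversal. The pull-back of $\cG$ to $U\times_XN$ is the direct image of $\cF|_U$ by a closed immersion. By Step 1, $\cF|_U$ is ULA over $Y$.

{\it Step 4: minimality.} The conormal line of $H$ in $X\times L$ at $(x,\varphi)$ is spanned by $(d\varphi(x),\mathrm{ev}_x)$, and $\mathrm{ev}_x\neq0$. Hence, for a closed cone $C_1$, the pair $L\leftarrow H\to X$ is $C_1$-transversal outside $\pi^{-1}(C_1)$. If $\cF$ is micro-supported on $C_1$ over an open subset of $X$, we get $E\subseteq\pi^{-1}(C_1)$, and so $C\subseteq C_1$, over that subset.
\end{proof}

\subsection{}\label{formal}
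From now on $\cF$ is ULA over $S$, and $C=SS(\cF,X/S)$. By \eqref{Epi}, Lemma \ref{locus} holds for the sets $SS(\cF_T)$ in place of the sets $E'$; for part (iv), repeat its proof.

We will also use the following consequence of part (iii). Let $T=\varprojlim T_i$, and let $t\in T$ have images $t_i$. Since $\bT^*X_t$ is Noetherian,
\begin{equation}\label{limit}
SS(\cF_T)_t=SS(\cF_{T_i})_{t_i}\times_{t_i}t\qquad\text{for $i$ large}.
\end{equation}

\begin{lemma}\label{valpoint}
Let $S$ be Noetherian and $\xi\in C$. There are an a.i.c.\ valuation ring $V$ and a morphism $\Spec V\to S$ such that $\xi$ is the image of a point of the closed fiber of $SS(\cF_V)$. If $S$ is integral, this morphism can be taken dominant.
\end{lemma}
\begin{proof}
By Lemma \ref{locus}(ii) we may replace $S$ by one of its reduced irreducible components. Let $S_i$ run through the blow-ups of $S$ along nonzero ideals. By the same lemma, the fiber of $SS(\cF_{S_i})$ above $\xi$ is nonempty. A cofiltered limit of nonempty Noetherian spectral spaces is nonempty, so there is a compatible system of points in these fibers. Let $s_i\in S_i$ be their images.

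Every finitely generated ideal of the local domain $O=\varinjlim\cO_{S_i,s_i}$ is principal, so $O$ is a valuation ring. By Lemma \ref{locus}(iii), our system defines a point of the closed fiber of $SS(\cF_O)$. We conclude by Lemma \ref{locus}(iv).
\end{proof}

\subsection{}\label{cubic}
In the rest of the article, when we use \ref{univ}, we take for the $t_i$ the nonconstant monomials of degree $\leq3$ in a system of generators of $\cO(X)$ over $\cO(S)$. Then, for two distinct points $x,x'$ of a geometric fiber of $X$, the linear map
\[
\varphi\mapsto(\varphi(x),d\varphi(x),\varphi(x'),d\varphi(x'))
\]
is surjective. To see this, multiply polynomials of degree $\leq1$ by the square of one that vanishes at exactly one of the two points.

\begin{lemma}[{cf.\ \cite[Lemma 4.3]{Bei}}]\label{count}
Let $k$ be a field over $S$, and $\Gamma\subseteq\bT^*X_k$ an irreducible closed subset of dimension $n+r$.
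\begin{itemize}
\item[(i)] If $r\leq0$, then $\pi^{-1}(\Gamma)\to L_{0,k}$ is quasi-finite at the generic point.
\item[(ii)] If $r\geq1$, then $\pi^{-1}(\Gamma)\to L_k$ is dominant, with generic fiber of dimension $r-1$.
\end{itemize}
\end{lemma}
\begin{proof}
The set $\widetilde\Gamma=\pi^{-1}(\Gamma)$ is irreducible of dimension $m+r$. By \ref{cubic}, the complement of the diagonal in $\widetilde\Gamma\times_L\widetilde\Gamma$ is an affine bundle of rank $m+1-2(n+1)$ over an open subset of $\Gamma\times\Gamma$. So it has dimension $\leq m+2r-1$.

Let $e$ be the dimension of the fiber of $\widetilde\Gamma\to L_k$ through the generic point. If $e>0$, this complement has dimension $\geq m+r+e$, whence $e\leq r-1$. On the other hand $e\geq r-1$, with equality exactly when the map is dominant. This proves (ii). Over $L_0$ the bundle has rank $m-2n$, and the same count shows that a positive fiber dimension is at most $r$. This proves (i).
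\end{proof}

\section{Fibers of relative singular supports}\label{secfiber}

\subsection{}\label{localvc}
Let $q:H\to Y$ be any morphism of finite type of Noetherian schemes, $\cG\in D^b_c(H,\Lambda)$ and $E=E(q,\cG)$. Let $z$ be a geometric point of $H$ with image $y$, and assume that $E$ is quasi-finite over $Y$ in a neighborhood of $z$. Put $E_{(z)}=E\times_HH_{(z)}$. Let $q_{(z)}:H_{(z)}\to Y_{(y)}$ be the induced map, and put
\[
\cQ_z=\operatorname{Cone}(\cG_z\to\rR q_{(z)*}\cG),
\]
where the stalk $\cG_z$ is regarded as a constant complex on $Y_{(y)}$.

By a theorem of Deligne (\cite[Proposition 6.1]{Org}, \cite[Proposition 2.8, Corollary 2.9]{Sai}), $\cQ_z$ is constructible, commutes with every base change of $Y$, and has locally constant cohomology outside the image of $E_{(z)}$. Moreover, for a specialization $v\leftarrow u$ in $Y_{(y)}$, there is a distinguished triangle
\begin{equation}\label{triangle}
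(\cQ_z)_v\to(\cQ_z)_u\to\bigoplus_{z'\in E_{(z)}\times_{Y_{(y)}}v}(\cQ_{z'})_u\to .
\end{equation}

\begin{lemma}\label{isolated}
In the situation of \ref{localvc}, $\cQ_z=0$ if and only if $z\notin E$.
\end{lemma}
\begin{proof}
If $z\notin E$, then $\cQ_z=0$ by \cite[Proposition 2.7]{Sai}. Suppose that $\cQ_z=0$. By Lemma \ref{locus}(i) we may assume that $Y=Y_{(y)}$. After shrinking $H$, we may assume that $E=E_{(z)}$. By \eqref{triangle}, $\cQ_{z'}=0$ for every $z'\in E$. So all the vanishing cycles of $q$ are zero, and they stay zero after any base change. By {\it loc.\ cit.}, $\cG$ is ULA.
\end{proof}

\begin{proposition}\label{fiber}
For any base $S$ and any $s\in S$, every irreducible component of $C_s$ of dimension $\leq n$ is contained in $SS(\cF_s)$. Consequently, $C_T=SS(\cF_T)\cup(C^{>n})_T$ for every $S$-scheme $T$.
\end{proposition}
\begin{proof}
The second assertion follows from the first, since $SS(\cF_t)\subseteq SS(\cF_T)_t\subseteq C_t$ for $t\in T$. For the first, we may work in the situation of \ref{univ}. By \ref{ula}(c) and \eqref{limit}, we may assume that $S$ is Noetherian.

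Let $\Gamma$ be such a component and $z$ the generic point of $\pi^{-1}(\Gamma)$. Let $y\in L$ and $b\in L_0$ be the images of $z$. By \eqref{Epi} and Lemma \ref{count}(i), $E\to L_0$ is quasi-finite at $z$. So $\cQ_z$ is defined, and the image $D$ of $E_{(z)}$ in $L_{(y)}$ is finite over $L_{0,(b)}$. Let $\rho:L_{(y)}\to L_{0,(b)}$ be the projection. Its closed fiber has dimension one, so it is not contained in $D$.

Suppose that $\Gamma\not\subseteq SS(\cF_s)$. By \eqref{Epi} over $s$, the complex $\cF_s$ is ULA over $L_s$ near $z$. By base change, $\cQ_z$ vanishes on the closed fiber of $\rho$.

The morphism $\rho$ is flat. Its fibers are regular, and they are connected because smooth morphisms are locally acyclic. So the irreducible components of $L_{(y)}$ are the inverse images of those of $L_{0,(b)}$, and each contains the closed fiber. Hence $L_{(y)}-D$ is connected. On this set $\cQ_z$ has locally constant cohomology and vanishes at one point. Therefore $\cQ_z$ is supported on $D$.

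Now $H=X\times_SL_0\to L_0$ is locally acyclic for $\cF$, and $L\to L_0$ is smooth. So $\rR\rho_*\rR q_{(z)*}\cF$ and $\rR\rho_*\cF_z$ are both the constant complex $\cF_z$, and $\rR\rho_*\cQ_z=0$. As $\rho|_D$ is finite, $\cQ_z=0$. Lemma \ref{isolated} gives $z\notin E$, a contradiction.
\end{proof}

\section{Relative singular supports over valuation rings}\label{secval}

In this section $S=\Spec V$, where $V$ is an a.i.c.\ valuation ring of any rank, with fraction field $K$ and residue field $k$ of characteristic exponent $p$.

\subsection{}\label{gauss}
Let $A$ be an affine space over $V$. Its local ring at the generic point of $A_k$ is the ring of the Gauss valuation. Let $O_A$ be its strict henselization, with fraction field $K_A$ and residue field $k_A$. Let $W_A$ be the integral closure of $O_A$ in an algebraic closure $\overline K_A$.

Both $O_A$ and $W_A$ are valuation rings with the same value group as $V$. This group is divisible and $k_A$ is separably closed. So $P_A=\operatorname{Aut}(\overline K_A/K_A)$ is a pro-$p$ group, trivial if $p=1$. It acts trivially on the residue field $\bar k_A$ of $W_A$.

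Let $Z$ be a separated $A$-scheme of finite presentation and $\cG\in D^b_c(Z,\Lambda)$. On $Z\times_AW_A$ we put
\[
\cG^\natural=\rR j_*j^*\cG,\qquad \Phi(\cG)=\operatorname{Cone}(\cG\to\cG^\natural),
\]
where $j$ is the inclusion of the generic fiber. By \ref{ula}(d) both are constructible, and $\cG$ is ULA over $W_A$ on an open subset if and only if $\Phi(\cG)$ vanishes there. Let $\Psi(\cG)$ be the restriction of $\cG^\natural$ to the closed fiber $Z\times_A\bar k_A$. The group $P_A$ acts on it.

\begin{lemma}\label{invariants}
Assume that $\cG$ is ULA over $V$. For each geometric point $z$ of $Z\times_A\bar k_A$,
\[
H^i(\cG_z)=H^i(\Psi(\cG)_z)^{P_A}.
\]
On $Z\times_A\bar k_A$, the map $\cG\to\Psi(\cG)$ is split injective.
\end{lemma}
\begin{proof}
The stalk $\Psi(\cG)_z$ is $\rR\Gamma(Z_{(z)}\times_{O_A}\overline K_A,\cG)$. Since $O_A$ and $V$ have the same value group, $Z_{(z)}\times_{O_A}K_A=Z_{(z)}\times_VK$. The cohomology of this scheme is $\cG_z$ by local acyclicity. As $p\neq\ell$, the Hochschild--Serre spectral sequence gives the first assertion.

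The group $\operatorname{Aut}(\Psi(\cG))$ is finite. The image of $P_A$ in it is a $p$-group, since taking $d$-th powers is surjective on $P_A$ for all $d$ prime to $p$. Averaging over this image gives an idempotent of $\Psi(\cG)$. By the first assertion, $\cG$ maps isomorphically onto the corresponding direct summand.
\end{proof}

\subsection{}\label{three}
We take the notation of \ref{univ}, and let $L'\subseteq L$ be the subspace $\varphi_0=0$. Put $A_1=L$, $A_2=L\times L$ and $A_3=L'\times L$, and write $K_i,k_i,W_i,P_i$ for the objects attached to $A_i$. Consider the smooth morphisms
\[
A_1\leftarrow A_2[\psi_0^{-1}]\to A_3,\qquad
\varphi\leftarrow(\varphi,\psi)\to(\varphi',\psi),\qquad \varphi'=\varphi-\frac{\varphi_0}{\psi_0}\psi .
\]
They induce local inclusions $W_1\subseteq W_2\supseteq W_3$, with $K_1,K_3\subseteq K_2$. For $i=1,3$, let $N_i$ be the kernel of the restriction map $P_2\to P_i$.

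\begin{lemma}\label{generate}
The maps $P_2\to P_1$ and $P_2\to P_3$ are surjective, and $N_1N_3=P_2$.
\end{lemma}
\begin{proof}
We may assume that $p>1$. By the generalized stability theorem \cite[Theorem 1.1]{Kuh}, a rational function field over an algebraically closed valued field is defectless for the Gauss valuation. The defect is unchanged by strict henselization. So a finite extension $M_i/K_i$ of degree $d$ has a purely inseparable residue extension $\kappa/k_i$ of degree $d$.

For $i=1,3$, the extension $k_2/k_i$ is separable, so $k_2\otimes_{k_i}\kappa$ is a field. Hence $K_2M_i$ has degree $d$ over $K_2$ and residue field $k_2\otimes_{k_i}\kappa$. This gives the surjectivity.

Suppose that $N_1N_3\neq P_2$. Then the pro-$p$ group $P_2/N_1N_3$ has a quotient of order $p$. So there are extensions $M_1/K_1$ and $M_3/K_3$ of degree $p$ with $K_2M_1=K_2M_3$. Comparing residue fields, we get
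\[
k_2(a^{1/p})=k_2(b^{1/p})\qquad\text{with }a\in k_1- k_1^p,\quad b\in k_3 .
\]
In particular $a\in k_2^p(b)$.

The derivation $\partial=\sum_{j=0}^m\psi_j\,\partial/\partial\varphi_j$ of $k_2$ kills the coordinates of $\varphi'$ and of $\psi$. So it kills $k_3$, and therefore
\[
0=\partial a=\sum_j\psi_j\frac{\partial a}{\partial\varphi_j}.
\]
The $\partial a/\partial\varphi_j$ lie in $k_1$, and the $\psi_j$ are algebraically independent over $k_1$. Hence all $\partial a/\partial\varphi_j$ vanish. Since $k$ is perfect, $a\in k_1^p$, a contradiction.
\end{proof}

\begin{proposition}\label{bertini}
Put $W=W_L$, let $\Phi=\Phi(\cF)$ on $H_W=H\times_LW$, and let $\Sigma$ be the set of points where the stalk of $\Phi$ is nonzero. Then $\Sigma$ is closed and has finite fibers over $\Spec W$. Its closed fiber is $E\times_L\bar k_L$, and it is empty if $k$ has characteristic $0$.
\end{proposition}
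\begin{proof}
{\it Step 1: the fibers are finite.} For $i=2,3$, let $H_i\subseteq X\times A_i$ be the common zero locus of the two universal affine functions, and put $H_1=H$. Let $\Psi_i$ be the complex $\Psi(\cF)$ for $H_i\to A_i$. Let $z$ be a geometric point of $H_2\times_{A_2}\bar k_2$. It gives points of the closed fibers for $i=1,3$, and pull-back gives $P_2$-equivariant maps
\[
H^*(\Psi_{1,z})\longrightarrow H^*(\Psi_{2,z})\longleftarrow H^*(\Psi_{3,z}).
\]

The equations $\varphi=\psi=0$ and $\varphi'=\psi=0$ are equivalent. So $H_2\times_{A_2}W_2$ is the base change of $H_3\times_{A_3}W_3$, and the right-hand map is bijective by \ref{ula}(d). Thus $N_3$ acts trivially on $H^*(\Psi_{2,z})$.

The left-hand map is injective. To see this, apply Lemma \ref{invariants} over the a.i.c.\ valuation ring $W_1$, with $A=L\times_VW_1$ the space of the functions $\psi$, so that $W_A=W_2$. Take
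\[
Z=\{(x,\psi)\in H_{W_1}\times_{W_1}A\mid\psi(x)=0\},
\]
and take for $\cG$ the pull-back of $\cF^\natural$ from $H_{W_1}$. Since $Z\to H_{W_1}$ is smooth, $\cG$ is ULA over $W_1$. We have $\cG_z=\Psi_{1,z}$ and $\Psi(\cG)=\Psi_2$, whence the injectivity.

So both $N_1$ and $N_3$ act trivially on $H^*(\Psi_{1,z})$. By Lemma \ref{generate}, $P_1$ acts trivially. Since $H\to X$ is smooth, Lemma \ref{invariants} applies to $\cF$ on $H$ and gives $\Phi_z=0$.

The closed fiber of $\Sigma$ is thus a constructible subset of $\bA^m_{\bar k_1}$ that does not meet the generic hyperplane $\psi=0$. Every locally closed curve meets the generic hyperplane, so this subset is finite. If $p=1$, it is empty by Lemma \ref{invariants}. The other fibers are treated by localizing $V$: the map $\Spec W\to\Spec V$ is a homeomorphism, and the construction of $W$ and $\Phi$ commutes with localization.

{\it Step 2: $\Sigma$ is closed.} As $\Sigma$ is constructible, it suffices to show that it is stable under specialization. Let $z$ be a specialization of a point of $\Sigma$ lying over a prime $\fp$ of $W$. After localizing $V$, we may assume that $z$ lies in the closed fiber.

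Restrict all complexes to the a.i.c.\ valuation ring $W/\fp$, and let $j_\fp$ be the inclusion of its generic fiber. By \ref{ula}(d), $\cF^\natural=\rR j_{\fp*}\cF^\natural_\fp$. By Lemma \ref{invariants}, applied to the localization of $V$, the map $\cF^\natural_\fp\to\Phi_\fp$ is split surjective. Hence so is the composite
\[
\cF^\natural\to\Phi\to\rR j_{\fp*}\Phi_\fp .
\]
Since $\Phi_\fp$ has finite support, the stalk of the last term at $z$ is the direct sum of the stalks of $\Phi_\fp$ at the points of $(H_W)_{(z)}$ above that support. This sum is nonzero. So $\Phi_z\neq0$.

It follows that $\Sigma=E(q_W,\cF)$. Lemma \ref{locus}(iv) identifies its closed fiber.
\end{proof}

\begin{corollary}\label{valbound}
For any $X$ and any ULA complex $\cF$ over $V$, we have $\dim C_k\leq n+1$. If $k$ has characteristic $0$, then $C_k=SS(\cF_k)$. If $V\to V'$ is a local injection of a.i.c.\ valuation rings and $k'$ is the residue field of $V'$, then $SS(\cF_{V'})_{k'}=C_{k'}$.
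\end{corollary}
\begin{proof}
We may work in the situation of \ref{univ}. By \eqref{Epi} and Lemma \ref{count}(ii), a component of $C_k$ of dimension $n+r$ with $r\geq1$ gives a nonempty subset of $E\times_L\bar k_L$ of dimension $r-1$. So the first two assertions follow from Propositions \ref{bertini} and \ref{fiber}.

For the last one, by Proposition \ref{fiber} it suffices to show that a component $\Gamma'$ of $C_{k'}$ of dimension $n+1$ lies in $SS(\cF_{V'})$. The generic point of $\pi^{-1}(\Gamma')$ lies over the generic point of $L_{k'}$, and it maps into $E$. By \ref{ula}(d), the complex $\Phi$ for $V'$ is the pull-back of the complex $\Phi$ for $V$. We conclude by Proposition \ref{bertini} for $V$ and for $V'$.
\end{proof}

\section{Base change and blow-ups}\label{secblow}

In this section $S$ is Noetherian.

\subsection{}\label{proofdom}
{\it Proof of Theorem \ref{thmA}(ii).} We work in the situation of \ref{univ}. Let $t\in T$ have image $s$. By Proposition \ref{fiber}, it suffices to show that $\Gamma_t\subseteq SS(\cF_T)$ for every component $\Gamma$ of $C_s$ of dimension $n+1$.

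Let $\xi$ be the generic point of $\Gamma$, and $z$ that of $\pi^{-1}(\Gamma)$. By Lemma \ref{count}(ii), $y=q(z)$ is the generic point of $L_s$, and $E\to L$ is quasi-finite at $z$. So $\cQ_z$ is defined. Being smooth over $S$, the scheme $L$ is geometrically unibranch. So $L_{(y)}$ is irreducible, and its generic point $u$ is its only point above the generic point of $L$. We claim that
\begin{equation}\label{generic}
(\cQ_z)_u\neq0 .
\end{equation}

Choose a dominant $\Spec V\to S$ for $\xi$ as in Lemma \ref{valpoint}, with residue field $k$. Let $\Gamma'$ be a component of $SS(\cF_V)_k$ containing a point above $\xi$. For dimension reasons $\xi\notin SS(\cF_s)$, so $\dim\Gamma'\geq n+1$ by Proposition \ref{fiber}. The image of $\Gamma'$ in $C_s$ is irreducible and contains $\xi$. Hence $\Gamma'$ is a component of $\Gamma_k$.

The generic point $z'$ of $\pi^{-1}(\Gamma')$ therefore lies above $z$ and above the generic point of $L_k$. By Proposition \ref{bertini}, $\Phi_{z'}\neq0$. The generic point of $\Spec W$ maps to $u$. Since $\cQ_z$ commutes with the base change $\Spec W\to L$, we have $\Phi_{z'}=(\cQ_z)_u$. This proves \eqref{generic}.

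Now let $z''$ be a generic point of $\pi^{-1}(\Gamma_t)$, with image $y''$ in $L_T$. It lies above $z$, and $\cQ_{z''}$ is the pull-back of $\cQ_z$ by $(L_T)_{(y'')}\to L_{(y)}$. Since $L_T$ is integral and dominates $L$, the image of this map contains $u$. So $\cQ_{z''}\neq0$. By Lemma \ref{isolated} and \eqref{Epi}, $\pi(z'')\in SS(\cF_T)$. \qed

\subsection{}\label{proofflat}
{\it Proof of Theorem \ref{thmA}(iii).} Let $\xi'\in C_T$ have image $\xi\in C$. By Lemma \ref{valpoint}, $\xi$ is the image of a point $\xi_V$ of the closed fiber of some $SS(\cF_V)$. Choose a point $\zeta$ of $C\times_S(T\times_S\Spec V)$ above both $\xi'$ and $\xi_V$, and let $\tau$ be its image in $T\times_S\Spec V$.

By flatness, $\tau$ has a generization above the generic point of $\Spec V$. So there are an a.i.c.\ valuation ring $V'$ and a map $\Spec V'\to T\times_S\Spec V$, sending the closed point to $\tau$, such that $V\to V'$ is local and injective. By Corollary \ref{valbound}, every point of the closed fiber over $V'$ that lies above $\zeta$ belongs to $SS(\cF_{V'})$. Hence $\xi'\in SS(\cF_T)$. \qed

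\subsection{}\label{proofdim}
{\it Proof of Theorem \ref{thmB}(i).} If $s$ is a generic point, then $C_s=SS(\cF_s)$ by Lemma \ref{locus}(i) and (ii). If $s$ has characteristic $0$, the same equality follows from Lemma \ref{valpoint} and Corollary \ref{valbound}. By that corollary and Lemma \ref{locus}(iv), the closed fiber of $SS(\cF_R)$ has dimension $\leq n+1$ for every valuation ring $R$ over $S$. This gives the last assertion. \qed

\subsection{}\label{proofblow}
{\it Proof of Theorem \ref{thmB}(ii).} Let $S_i$ run through the blow-ups of $S$ with center disjoint from $U$. They form a cofiltered system, and a blow-up of an $S_i$ with center disjoint from $U$ again belongs to it \cite[5.1.4]{RG}. Put $C_i=SS(\cF_{S_i})$. By Lemma \ref{locus}(i), the sets $C_i^{>n+1}$ form a projective system.

Suppose that none of them is empty. Then their limit has a point. Let $s_i\in S_i$ be its images, and put $O=\varinjlim\cO_{S_i,s_i}$. By \eqref{limit}, the closed fiber of $SS(\cF_O)$ has dimension $>n+1$. We show that this is impossible.

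{\it Step 1: the structure of $O$} (cf.\ \cite[Chapter 0, \S8.7]{FK}). An ideal defining $S-U$ generates a principal ideal $aO$, with $a\neq0$. The element $a$ is not a unit, because the $s_i$ are not in $U$. A finitely generated ideal of $O$ containing a power of $a$ comes from a coherent ideal on some $S_i$ which is trivial on $U$. It is therefore principal.

Put $\fp=\bigcap_Na^NO$. If $b\notin a^NO$, then the principal ideal $(b,a^N)$ of the local ring $O$ is generated by $b$. So $O-\fp$ is the set of divisors of powers of $a$. It follows that $\fp$ is prime, that $O_\fp=O[1/a]$, and that $R=O/\fp$ is a valuation ring. The prime $\fp$ lies above a point $u\in U$. As every $S_i\to S$ is an isomorphism over $U$, we have $O_\fp=\cO_{S,u}$.

{\it Step 2: the closed fiber of $SS(\cF_O)$.} A homomorphism from $O$ to a valuation ring of rank $\leq1$ factors through $O_\fp$ if it sends $a$ to a unit, and through $R$ otherwise. By \ref{ula}(c) and \eqref{Epi},
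\[
SS(\cF_O)\subseteq SS(\cF_R)\cup\overline{SS(\cF_{O_\fp})}.
\]
The closed fiber of $SS(\cF_R)$ has dimension $\leq n+1$ by \ref{proofdim}.

Let $\zeta$ be a point of the closed fiber of the second set. Since $\Spec O_\fp\to\Spec O$ is quasi-compact, $\zeta$ is a specialization of a point of $SS(\cF_{O_\fp})$. Realize this specialization by a valuation ring $V'$. In $V'$ the element $a$ is neither zero nor a unit. So $\bigcap_Na^NV'$ is a prime ideal lying above $\fp$, and its image is a point of $C_u$ specializing to $\zeta$.

Thus $\zeta$ lies in the closure of $C_u$ in $\bT^*(X_R/R)$. As $R$ is a valuation ring, the closed fiber of this closure has dimension at most $\dim C_u$ \cite[IV, 14.3.10]{EGA}, and $\dim C_u\leq n+1$ because $u\in U$. This is the required contradiction. \qed

\section{Specialization of characteristic cycles}\label{seccc}

\subsection{}\label{ccfacts}
We recall three results of Saito. In the first two, the base field is algebraically closed.
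\begin{itemize}
\item[(a)] The cycle $CC(\cG)$ has integer coefficients and is characterized by the Milnor formula
\[
-\operatorname{dimtot}\phi_x(\cG,g)=(CC(\cG),dg)_x
\]
for functions $g$ with an isolated characteristic point at $x$ \cite[Theorems 5.9, 5.18]{Sai}. In particular it is additive in distinguished triangles and commutes with algebraically closed field extensions.
\item[(b)] Let $\iota$ be an immersion of smooth varieties, of codimension $r$, into a variety of dimension $n$. Suppose that $\iota$ is $SS(\cG)$-transversal and that the restriction of $SS(\cG)$ to its source has dimension $\leq n-r$. Then $CC(\iota^*\cG)=\iota^!CC(\cG)$. Here $\iota^!$ is $(-1)^r$ times the Gysin restriction followed by the direct image under $d\iota$, which is finite on the supports \cite[Theorem 7.6]{Sai}.
\item[(c)] Let $\cF$ be ULA over a Noetherian $S$. Let $g:X\to\bA^1_S$ be locally acyclic for $\cF$ outside a closed subset $Z$ quasi-finite over $S$. For $x\in Z$ above $s$ and a geometric point $v$ of $S_{(s)}$,
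\[
\operatorname{dimtot}\phi_x(\cF_s,g_s)=\sum_{x'\in Z_{(x)}\times_{S_{(s)}}v}\operatorname{dimtot}\phi_{x'}(\cF_v,g_v)
\]
\cite[Proposition 2.16]{Sai}.
\end{itemize}

Let $V$ be an extension of a discrete valuation ring to an algebraic closure $K$ of its fraction field, and let $k$ be its residue field. It is a filtered union of discrete valuation rings. For a $V$-scheme of finite presentation, taking closed fibers of schematic closures defines a specialization map $\spe$ from cycles over $K$ to cycles over $k$. It commutes with proper direct images and with Gysin restrictions \cite[20.3]{Ful}.

\begin{proposition}\label{jump}
Let $S=\Spec V$ with $V$ as in \ref{ccfacts}, and put
\[
J=\spe CC(\cF_K)-CC(\cF_k).
\]
\begin{itemize}
\item[(i)] The cycle $J$ is supported on $C^{>n}$.
\item[(ii)] If $\cF_K$ is perverse, the support of $J$ and $C^{>n}$ have the same image in $X_k$.
\end{itemize}
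\end{proposition}
\begin{proof}
We work in the situation of \ref{univ}. Note that $C_K=SS(\cF_K)$, so $C^{>n}$ lies in the closed fiber.

(i) Both terms of $J$ are supported on $C_k$. So it suffices to show that every $n$-dimensional component $\Gamma$ of $C_k$ has multiplicity zero in $J$. By Lemma \ref{count}(i), there is a closed point $(x,\bar g)$ of $\pi^{-1}(\Gamma)\subseteq X_k\times L_{0,k}$ which lies on no other component of $E_k$, and at which $E\to L_0$ is quasi-finite.

Lift $\bar g$ to a function $g:X\to\bA^1_V$ in $L(V)$. Then $Z=(dg)^{-1}(C)$ is quasi-finite over $V$ near $x$, and $g$ is locally acyclic for $\cF$ outside $Z$. Using \eqref{limit}, we descend the data to a discrete valuation ring and apply \ref{ccfacts}(a) and (c). This gives
\[
(CC(\cF_k),dg)_x=\sum_{x'}(CC(\cF_K),dg)_{x'}=(\spe CC(\cF_K),dg)_x ,
\]
where $x'$ runs through the points of $Z_K$ specializing to $x$. Thus $(J,dg)_x=0$. Near $dg(x)$ the cycle $J$ is a multiple of $[\Gamma]$, and $([\Gamma],dg)_x>0$. This proves (i).

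(ii) The images of closed cones in $X_k$ are closed, and the question is local on $X$. So it suffices to show that $J\neq0$ if $C^{>n}\neq\emptyset$. After shrinking $X$, we may assume that the image $Z$ of $C^{>n}$ in $X_k$ is irreducible. Its dimension $r$ is at least $1$.

{\it Step 1: a generic section of codimension $r$.} Put $A=L^r$, and let $H^{(r)}\subseteq X\times A$ be the common zero locus of the universal functions $\varphi^1,\dots,\varphi^r$. It is smooth over $X$. The ring $W=W_A$ is again of the type considered in \ref{ccfacts}; let $K'$ and $k'$ be its fraction and residue fields. Put $X'=H^{(r)}\times_AW$, let $\iota:X'\to X_W$ be the inclusion, and put $\cF'=\iota^*\cF$.

Let $C_1$ be the union of the zero section, of $SS(\cF_k)$ and of the closure of $SS(\cF_K)$. Its two fibers have dimension $n$. For fixed $x$, the values $\varphi^i(x)$ and $d\varphi^i(x)$ are independent linear functions on $A$. So, in each fiber, the set of $(x,\varphi,[\lambda])\in H^{(r)}\times\bP^{r-1}$ with $\sum\lambda_id\varphi^i(x)\in C_1$ has dimension less than that of the fiber of $A$. Hence $X'$ is smooth over $W$ of relative dimension $n-r$, and $\iota$ is $C_1$-transversal.

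Similar counts show that the fibers of $C_1\times_XX'$ have dimension $\leq n-r$, and that $Z'=Z\times_XX'$ is finite and lies above the generic point of $Z$. The set $Z'$ is nonempty, since a generic affine subspace of codimension $r$ meets $Z$. By \ref{ccfacts}(b),
\begin{equation}\label{restrictJ}
\iota^!J=\spe CC(\cF'_{K'})-CC(\cF'_{k'}).
\end{equation}

{\it Step 2: computation of \eqref{restrictJ}.} Outside $Z$ we have $C\subseteq C_1$, by Proposition \ref{fiber}. So on $X'-Z'$ the complex $\cF'$ is micro-supported on $d\iota(C_1\times_XX')$. In particular it is ULA over $W$ there, and $\Phi'=\Phi(\cF')$ is supported on $Z'$.

It follows that the fibers of $SS(\cF'^\natural,X'/W)$ have dimension $\leq n-r$ over $X'-Z'$. The same is true over the finite set $Z'$, since the cotangent spaces of $X'$ have dimension $n-r$. By (i) for $\cF'^\natural$,
\[
\spe CC(\cF'_{K'})=CC(\cF'^\natural_{k'})=CC(\cF'_{k'})+CC(\Phi').
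\]
Thus $\iota^!J=CC(\Phi')$.

The complex $\cF'_{K'}$ is a geometric generic fiber of a smooth pull-back of $\cF_K$, so it is perverse up to shift. By \ref{ula}(d), so is $\cF'^\natural_{k'}$. By Lemma \ref{invariants}, $\Phi'$ is a direct summand of the latter. Having finite support, it is concentrated in one degree. So $CC(\Phi')\neq0$ as soon as $\Phi'\neq0$.

{\it Step 3: $\Phi'\neq0$.} Let $(x,\varphi)$ be a point of $Z'$. As $x$ lies above the generic point of $Z$, the cone $C_x$ has dimension $\geq n+1-r$. So it contains $\sum\lambda_id\varphi^i(x)$ for some $\lambda\neq0$. Put $N=A\times(\bA^r-0)$ and consider the commutative diagram
\[
\xymatrix{
H^{(r)}\ar[d]&X\times N\ar[l]\ar[d]\ar[r]&H\ar[d]^q\\
A&N\times\bA^r\ar[l]\ar[r]&L.}
\]
The middle arrow is $(x,\varphi,\lambda)\mapsto(\varphi,\lambda,\varphi(x))$. The lower arrows send $(\varphi,\lambda,c)$ to $\varphi-c$ and to $\sum\lambda_i(\varphi^i-c_i)$. The upper arrows preserve $x$. The left square is Cartesian, and the two arrows pointing to the right are smooth.

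Suppose that $\Phi'=0$. By Lemma \ref{locus}(iv), $\cF$ is ULA over $A$ near $(x,\varphi)\in H^{(r)}$. By \ref{ula}(b) and the diagram, it is ULA over $L$ near $(x,\sum\lambda_i\varphi^i)\in H$. This contradicts \eqref{Epi}.
\end{proof}

\subsection{}\label{proofcc}
{\it Proof of Theorem \ref{thmC}.} Write the characteristic cycle of the geometric generic fiber as $\sum m_\alpha[\Gamma_\alpha]$. The integral subschemes $\Gamma_\alpha$ are defined over a finite extension of the function field of $S$. Normalize $S$ in this extension. Blow up the result so that the closures of the $\Gamma_\alpha$ become flat \cite[5.2.2]{RG}. Then apply Theorem \ref{thmB}(ii) and normalize again. We obtain $S'$ and flat subschemes $B_\alpha$, and $C'^{>n+1}$ is empty. Put $B=\sum m_\alpha[B_\alpha]$.

At the generic point of $S'$ there is nothing to prove. For any other point $t$, choose a discrete valuation ring of the function field of $S'$ dominating $\cO_{S',t}$ \cite[II, 7.1.7]{EGA}. Extend it to a ring $V$ as in \ref{ccfacts}, with residue field $k$. By flatness, $B_k=\spe CC(\cF_K)$. By Theorem \ref{thmA}(ii) and Lemma \ref{locus}(iv), $SS(\cF_V)_k=C'_k$. So (i) and (ii) follow from Proposition \ref{jump}.

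In the perverse case, $B_{\bar t}=CC(\cF_{\bar t})$ for all $\bar t$ above $s$ if and only if $C'_t=SS(\cF_t)$ for all $t$ above $s$, by (ii) and Proposition \ref{fiber}. By Lemma \ref{locus}(ii) this means that $C_s=SS(\cF_s)$, that is, $\dim C_s\leq n$. \qed

\section{Failure of base change in positive residue characteristic}\label{secex}

\subsection{}\label{persist}
Suppose that $C^{>n}\neq\emptyset$. Then $SS(\cF_T)^{>n}\neq\emptyset$ for every proper surjective $T\to S$. Otherwise Proposition \ref{fiber} and Lemma \ref{locus}(ii) would give $C_s=SS(\cF_s)$ for all $s$. By the same lemma, a finite surjective base change does not lower the maximal dimension of the fibers.

Suppose that $n=1$ and that $\cF$ is a sheaf which is not locally constant near $x$. Then $C$ contains the whole cotangent line at $x$, for otherwise the test pair $(\mathrm{id},\mathrm{id})$ would be $C$-transversal near $x$.

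\begin{example}
Let $S=\Spec\mathbb Z[1/\ell]$, let $p\neq\ell$ be a prime, and let $\cF$ be the direct image of $\Lambda$ by the $p$-th power map of $X=\bA^1_S$. It is ULA, being a finite direct image of a constant sheaf on a smooth $S$-scheme. It has generic rank $p$, and it is constant of rank $1$ on $X_{\mathbb F_p}$. So the fiber of $C$ at $p$ is all of $\bT^*X_{\mathbb F_p}$. By \ref{persist}, the bound $n+1$ in Theorem \ref{thmB} cannot be improved.
\end{example}

\subsection{}\label{AS}
Let $p\geq3$, let $S$ be a Noetherian $\mathbb F_p$-scheme, and fix a nontrivial character $\mathbb F_p\to\Lambda^\times$, enlarging $\Lambda$ if necessary. Write $\cL(a)$ for the Artin--Schreier sheaf of a function $a$. Let $y_1,\dots,y_r,z_1,\dots,z_r$ be functions on $X$ such that the $dy_i$ are linearly independent at every point in $\Omega^1_{X/S}$. Let $j$ be the inclusion of the open set $z_1\cdots z_r\neq0$. Then
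\[
\cF=j_!\cL\Big(\sum_iy_i/z_i^p\Big)
\]
is ULA over $S$.

Indeed, consider the finite cover of $X$ defined by $w_i^p-z_i^{p-1}w_i=y_i$. The differential of the $i$-th equation involves $dw_i$ where $z_i\neq0$, and equals $-dy_i$ where $z_i=0$. So the cover is smooth over $S$. The group $\mathbb F_p^r$ acts on it by $w_i\mapsto w_i+a_iz_i$, and $\cF$ is an isotypic summand of the direct image of $\Lambda$.

\begin{example}
Let $S$ be affine and integral, and let $Z\subsetneq S$ be the closed subset defined by functions $u_0,\dots,u_d$. On $X=\bA^1_S$ take $\cF=j_!\cL(y/z^p)$ with $z=\sum u_iy^i$. By \ref{persist}, $C$ is the union of the zero section and of the cotangent lines along $z=0$. So the image of $C^{>1}$ in $S$ is exactly $Z$. Thus every proper closed subset of $S$ occurs as the set of points $s$ where $C_s\neq SS(\cF_s)$.
\end{example}

\begin{example}
Let $k$ be algebraically closed, $S=\Spec k[u_1,\dots,u_n]$, $X=\bA^n_S$ and $\cF=j_!\cL(\sum y_i/u_i^p)$. For $c\in(k^\times)^n$, restrict to the line $T$ given by $u_i=c_iv$, and put $\lambda=\sum c_i^{-p}y_i$. Then $\cF_T$ is the pull-back of $j_!\cL(y/v^p)$ by the smooth map $\lambda:X_T\to\bA^1_T$. This map is therefore not locally acyclic for $\cF_T$ near any point of the fiber $X_0$ at the origin.

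So $C_0$ contains the section $d\lambda$ for every $c$, and $C_0=\bT^*X_0$ has dimension $2n$. For $n\geq2$, the set $C$ does not commute with dominant base change, and no finite surjective base change can replace the blow-up in Theorem \ref{thmB}.
\end{example}

\begin{example}
Let $S=\Spec k[u]$ and $X=\Spec k[u,x,y]$. Let $j$ be the inclusion of the complement of the relative divisor $x(x-u)=0$, and put
\[
\cF=j_!\cL\Big(\frac{y}{x^p}+\frac{x}{(x-u)^p}\Big)[2].
\]
This is a complex of the form considered in \cite[1.3]{HY}, and it is ULA by \ref{AS}.

Let $D_a$ be the line $x=a$ in the plane. The singular support of $j_!\cL(y/x^p)$ is the union of the zero section and of $D_0\cdot\langle dy\rangle$, and both components occur in its characteristic cycle \cite[Examples 7.2, 7.3]{HY}. For $s\neq0$, up to a shift and a twist by a locally constant sheaf, $\cF_s$ agrees with this sheaf near $D_0$, and is pulled back from the $x$-line near $D_s$. Also $\cF_0=j_!\cL((x+y)/x^p)[2]$. Hence
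\[
SS(\cF_s)=\begin{cases}
\bT^*_{X_s}X_s\cup D_0\cdot\langle dy\rangle\cup D_s\cdot\langle dx\rangle,&s\neq0,\\
\bT^*_{X_0}X_0\cup D_0\cdot\langle dx+dy\rangle,&s=0.
\end{cases}
\]
The component $D_0\cdot\langle dx+dy\rangle$ of $CC(\cF_0)$ is not contained in the limit of the $SS(\cF_s)$. So $CC(\cF_0)$ is not the specialization of the generic characteristic cycle, although $f$ is locally acyclic with respect to $\cF$.
\end{example}

\end{document}
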